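\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3 }#1}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
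\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[First integrals of the flow of a closed geodesic]{The first integrals of the Hamiltonian flow of a closed geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The length of a closed geodesic defines a Hamiltonian flow on Teichm\"uller space. For a simple geodesic, Wolpert identified this flow with the Fenchel--Nielsen twist, which is completely integrable. For a filling geodesic, the flow has been understood only when Teichm\"uller space has dimension two. We study its integrability in all higher dimensions.

We prove three results: firstly, if a geodesic contains a certain finite list of arcs, then every algebraic first integral of its flow is a function of its length; secondly, almost all closed geodesics contain these arcs; and thirdly, there are filling exceptions in every dimension. On a sphere with $n$ holes of equal length, the lengths of the curves $x_1^k\cdots x_n^k$ form a completely integrable system with compact Liouville tori.

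The proofs rest on the expansion of traces at infinite twist and on Goldman's formula for the Poisson bracket.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Hamiltonian flow of a closed curve}

Let $\Sigma$ be a connected oriented surface of genus $g$ with $n$ ends and negative Euler characteristic. Assign a length to each end, where length zero means a cusp. Denote by $\T$ the Teichm\"uller space of hyperbolic metrics with these boundary lengths. It has dimension $2d$, where $d=3g-3+n$, and carries the Weil--Petersson symplectic form, with Poisson bracket $\{\,,\}$.

A closed curve $\alpha$ determines a length function $\ell_\alpha$ and a trace function $f_\alpha=2\cosh(\ell_\alpha/2)$ on $\T$. The \emph{flow of $\alpha$} is the Hamiltonian flow of $\ell_\alpha$, and a \emph{first integral} is a function $u$ with $\{\ell_\alpha,u\}=0$. An analytic function on a connected open subset of $\T$ is \emph{algebraic} if it is algebraic over the field generated by $\C$ and all the $f_\beta$. Exponentials of lengths and of twist parameters are algebraic, and so are cosines of angles between closed geodesics.

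When $\alpha$ is simple, its flow is the twist along $\alpha$ \cite{W82}. It is completely integrable: any pants decomposition containing $\alpha$ gives $d$ independent, commuting, algebraic first integrals. Much less is known when $\alpha$ crosses itself. Camacho-Cadena, Farre and Wienhard \cite{CFW} proved that the flow deforms only the subsurface filled by $\alpha$, and they computed it for the figure eight. As pointed out in \cite{CC}, what happens inside that subsurface remained unknown outside some simple cases. Camacho-Cadena \cite{CC} showed that the orbits of a filling curve are periodic when $d=1$, and raised the question of the dynamics for larger $d$.

We consider the following problem: \emph{for $d\ge2$, is the flow of a filling curve integrable, and what are its first integrals?} To our knowledge, no such flow had been shown to be integrable, and none had been shown to be non-integrable. Throughout the paper, $d\geq 2$.

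\subsection{Main results, ideas of the proofs and a question}

\subsubsection{Curves whose only first integral is their length}

Let $\PP=\{\gamma_1,\dots,\gamma_d\}$ be a pants decomposition in which no curve has the same pair of pants on both sides. Such decompositions exist. For the dual graph, take a tree if $g=0$ and a cycle if $g=1$. If $g\ge2$, take a cycle on $2g-2$ vertices with every other edge doubled, and subdivide edges to attach the ends.

A \emph{triple} $(Y,i,j)$ consists of a pair of pants $Y$ of $\PP$ and two distinct curves $\gamma_i,\gamma_j$ on its boundary. For each triple, put a base point on $\gamma_i$ and choose generators $x,x'$ of $\pi_1(Y)$ such that $x$ runs along $\gamma_i$, $x'$ is homotopic to $\gamma_j$, and $xx'$ is homotopic to the third boundary component. Then $h=xx'^{-1}$ is a figure eight. The loop $h^3$, regarded as an arc with both endpoints on $\gamma_i$, is the \emph{test arc} of the triple. There are at most $6|\chi(\Sigma)|$ test arcs.

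A closed curve is \emph{rich} if, for some such $\PP$, every test arc occurs among the arcs into which $\PP$ cuts its geodesic representative. Arcs are unoriented and are taken up to homotopies that slide the endpoints along $\PP$. This condition does not depend on the metric.

\begin{namedtheorem}[Non-integrability]
If $\alpha$ is rich, then every algebraic first integral of the flow of $\alpha$ is an algebraic function of $f_\alpha$.
\end{namedtheorem}

In particular, $\ell_\beta$ commutes with $\ell_\alpha$ only if the two lengths are functionally dependent. The theorem also says that typical orbits are as large as possible in the algebraic sense; one can take $m=2d-1$ below.

\begin{corollary}\label{cor:orbits}
Let $\alpha$ be rich, and suppose that $\ell_\alpha,\ell_{\beta_1},\dots,\ell_{\beta_m}$ have independent differentials at some point. Then, along the orbit of almost every point of $\T$, the functions $f_{\beta_1},\dots,f_{\beta_m}$ satisfy no polynomial relation.
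\end{corollary}

The proof begins by sending all the twists along $\PP$ to infinity. In this limit the lengths of the $\gamma_j$ move linearly, so the limit system has many first integrals. The difficulty is to show that none of them survives, with no control over $\alpha$ outside the test arcs.

By the Cayley--Hamilton theorem, a test arc forces the leading part of $f_\alpha$ to vanish on the two complex hypersurfaces $\tr h=\pm1$. On each of them, a first integral must take the same value at twist $+\infty$ and at twist $-\infty$ along $\gamma_j$. Passing from one infinity to the other along the first hypersurface, and returning along the second, produces a map of infinite order that preserves the integral. This forces its limit to be constant.

\subsubsection{Almost all curves are rich}

The hypothesis of the Non-integrability Theorem involves finitely many arcs, and a long geodesic usually contains all of them.

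\begin{namedtheorem}[Genericity]
Fix $X\in\T$. Among the primitive closed geodesics of $X$ of length at most $R$, the proportion of rich ones tends to $1$ as $R\to\infty$.
\end{namedtheorem}

\subsubsection{Completely integrable systems of filling curves}

One might expect the conclusion of the Non-integrability Theorem to hold for every filling curve. This is false for every $d\ge2$. Let $\Sigma$ be a sphere with $n\ge5$ ends, with standard peripheral generators satisfying $x_1\cdots x_n=1$. For $k\ge2$, set
$$\alpha_k=x_1^kx_2^k\cdots x_n^k .$$

\begin{namedtheorem}[Integrability]
Suppose that all ends have the same length, possibly zero.
\begin{enumerate}
\item $\{\ell_{\alpha_k},\ell_{\alpha_l}\}=0$ for all $k,l\ge2$.
\item Each $\ell_{\alpha_k}$ is proper, and each $\alpha_k$ fills $\Sigma$.
\item Any $d=n-3$ of these functions have independent differentials almost everywhere.
\end{enumerate}
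Hence an open subset of $\T$ of full measure is a union of compact Lagrangian tori, on each of which all the $\ell_{\alpha_k}$ are constant and all their flows are linear.
\end{namedtheorem}

Here the bracket vanishes because the contributions of consecutive ends telescope around the equator. The table compares the three kinds of curves.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Curve & Fills & Independent commuting algebraic integrals & Source\\
\hline
simple & No & $d$ & \cite{W82}\\
$\alpha_k$ & Yes & $d$ & Section~\ref{sec:int}\\
rich & Yes & $1$ & Section~\ref{sec:nonint}\\
\hline
\end{tabular}
\end{center}

\subsubsection{A question about closed surfaces}

We do not classify the exceptional curves, and the Non-integrability Theorem says nothing about transcendental first integrals. Our exceptions rely on having many boundary components of the same length, which suggests the following.

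\begin{question}
On a closed surface, does the conclusion of the Non-integrability Theorem hold for every filling curve?
\end{question}

\subsection{Other results on integrability}

Integrable systems on character varieties have mostly been built from disjoint simple curves; see Goldman \cite{Gol}, Jeffrey and Weitsman \cite{JW}, Arthamonov and Reshetikhin \cite{AR}, and Feh\'er and Fairon \cite{FF}. For filling curves with $d=1$, Le Guilloux \cite{LG} estimated the periods of the orbits.

The Non-integrability Theorem is analogous to the theorem of Bruns \cite{Bru} on the three-body problem. Studying the leading term of a first integral is an idea of Poincar\'e \cite{Poi}, and the final step of our proof is a form of a lemma of Ziglin \cite{Zig}. Kozlov and Treshchev \cite{KT} and Combot \cite{Com} used expansions at the boundary of a Newton polytope for natural Hamiltonians with exponential or trigonometric potentials. Charles and March\'e \cite{CM} used extremal coefficients of traces with respect to twisting to prove the linear independence of multicurves.

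The commutation in the Integrability Theorem follows the familiar pattern of commuting transfer matrices of spin chains; see Sklyanin \cite{Skl}, Karowski and Zapletal \cite{KZ} and, for the classical open chain, Schrader \cite{Sch}. What we add is a commuting family made of lengths of individual filling geodesics, together with its independence and properness on $\T$. Our proof does not use the theory of spin chains.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} expresses traces and the Poisson bracket in suitable coordinates. Section~\ref{sec:nonint} contains the proofs of the Non-integrability Theorem and its corollary, and Section~\ref{sec:int} the proof of the Integrability Theorem. Section~\ref{sec:ex} gives both kinds of examples on one surface. The Genericity Theorem is proved in Section~\ref{sec:generic}.

\section{Figure eights, twists and traces}\label{sec:prelim}

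Fix $\PP$ as above, with Fenchel--Nielsen coordinates $(\ell_j,\tau_j)$. We use two known formulas. By Wolpert \cite{W85}, the symplectic form is a constant multiple of $\sum d\ell_j\wedge d\tau_j$. By Goldman \cite{Gol} (see \cite{Law} for surfaces with boundary), for a lift of the holonomy to $SL_2(\R)$ and for any representatives $\alpha,\beta$ that meet in transverse double points,
\begin{equation}\label{eq:goldman}
\{\tr\alpha,\tr\beta\}=\mathrm{const}\cdot\sum_{p\in\alpha\cap\beta}\varepsilon_p\Big(\tr(\alpha_p\beta_p)-\tfrac12\tr\alpha\,\tr\beta\Big).
\end{equation}
Here $\varepsilon_p$ is the sign of the crossing and $\alpha_p,\beta_p$ are the loops based at $p$.

\subsection{The hypersurfaces of a figure eight}

Set $L_j=e^{\ell_j/2}$, $c_j=L_j+L_j^{-1}$ and $\K=\C(L_1,\dots,L_d)$. Write $\partial_j=L_j\,\partial/\partial L_j$, and $\partial_v=\sum v_j\partial_j$ for $v\in\C^d$.

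Given a triple $(Y,i,j)$, denote by $c_m$ the trace function of the third boundary component of $Y$. Either $m$ is an index different from $i$ and $j$, or $c_m\ge2$ is a constant. The traces of three boundary elements with product $1$ have negative product, so the figure eight has trace $\pm(c_ic_j+c_m)$. Therefore
\begin{equation}\label{eq:Phi}
(\tr h)^2-1=\Phi^+\Phi^-,\qquad \Phi^\pm=c_ic_j+c_m\pm1 .
\end{equation}
An irreducible component of $\{\Phi^+=0\}$ or $\{\Phi^-=0\}$ in $(\C^*)^d$ is called a \emph{test divisor} of the triple.

\begin{lemma}\label{lem:nontoric}
Let $\Phi=\Phi^\pm$ and let $Z$ be a component of $\{\Phi=0\}$. If $v\in\C^d$ and $\partial_v\Phi$ vanishes on $Z$, then $v_i=v_j=0$. In particular $\Phi$ vanishes to order one along $Z$. Moreover, no binomial $L^p-\mathrm{const}$ with $p\in\Z^d\setminus\{0\}$ vanishes on $Z$.
\end{lemma}

\begin{proof}
Let $s_k=\partial_kc_k=L_k-L_k^{-1}$, so that $s_k^2=c_k^2-4$.

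Suppose first that $c_m$ is constant, and set $\mu=c_m\pm1\neq0$. On $Z$ we have $c_ic_j=-\mu$, and $c_i$ is not constant. Squaring $v_is_ic_j=-v_jc_is_j$ gives
$$v_i^2\,\mu^2(1-4c_i^{-2})=v_j^2(\mu^2-4c_i^2).$$
Hence $v_i=v_j=0$.

Otherwise $L_m\Phi$ is monic in $L_m$, so $L_i$ and $L_j$ are algebraically independent on $Z$. Squaring $v_is_ic_j+v_jc_is_j=-v_ms_m$ gives the identity
$$(v_is_ic_j+v_jc_is_j)^2=v_m^2\big((c_ic_j\pm1)^2-4\big)$$
in $L_i,L_j$. At $L_i=L_j=\sqrt{-1}$ it shows that $v_m=0$. Then $v_is_i/c_i+v_js_j/c_j=0$ identically, and again $v_i=v_j=0$.

Finally, suppose that a binomial vanishes on $Z$. Choose $v\ne0$ supported on $\{i,j\}$ with $p\cdot v=0$. The flow of $\partial_v$ preserves each component of the zero set of the binomial, and hence $Z$. So $\partial_v\Phi$ vanishes on $Z$, a contradiction.
\end{proof}

Let $\OO\subset\K$ be the ring of rational functions with no pole along any test divisor of any triple. It is a principal ideal domain, being a finite intersection of discrete valuation rings of $\K$, and it is stable under the $\partial_j$. By Lemma~\ref{lem:nontoric}, binomials are units of $\OO$.

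\subsection{Rational twist coordinates}

Let $Y$ be a pair of pants of $\PP$. For the moment, write $L_1,L_2,L_3$ for the exponentials of half its boundary lengths, each a variable or a positive constant. The matrices
$$\begin{pmatrix}L_1&1\\0&L_1^{-1}\end{pmatrix},\qquad
\begin{pmatrix}L_2&0\\-c_3-L_1L_2-L_1^{-1}L_2^{-1}&L_2^{-1}\end{pmatrix}$$
have traces $c_1,c_2$, and their product has trace $-c_3$. They define a representation $\rho_Y\colon\pi_1(Y)\to SL_2(\OO)$, which we identify with the holonomy of $Y$ by a conjugation in $PSL_2(\C)$. If $x,x'$ are two standard boundary generators, then
\begin{equation}\label{eq:comm}
\tr[x,x']-2=\prod_{M=L_1L_2^{\pm1}}(L_3+M)(1+L_3^{-1}M^{-1})
\end{equation}
is a unit of $\OO$.

Let $x$ represent a curve $\gamma_j$ in the boundary of $Y$, with the boundary orientation. The eigenvalues of $\rho_Y(x)$ differ by a unit, so $\OO^2$ is the sum of two free eigenmodules. Hence there is a \emph{frame} $F\in SL_2(\OO)$ with
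$$F^{-1}\rho_Y(x)F=\pm\diag(L_j,L_j^{-1}).$$
We fix one frame for each side of each $\gamma_j$.

We compare $F$ with the geometric frame. In the latter, the axis of $x$ is the upward imaginary axis and the seam from $x$ to $x'$ starts at $\sqrt{-1}$, so the two fixed points of $x'$ have product $1$. (For a cusp, the fixed point is counted twice.) The geometric frame is $F\diag(\eta,\eta^{-1})$ for some function $\eta$ of the lengths. If $q,r$ are the upper right and lower left entries of $F^{-1}\rho_Y(x')F$, the condition on the fixed points reads $\eta^4=-q/r$. Since
$$\tr[x,x']-2=-qr(L_j-L_j^{-1})^2,$$
Equation~\eqref{eq:comm} shows that $q$ and $r$ are units. Thus $\eta^4\in\OO^\times$.

The geometric frames on the two sides of $\gamma_j$ differ by the half-turn $J(e^{\tau_j/2})$, where
$$J(t)=\begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix}=tE_{12}-t^{-1}E_{21}.$$
So our two frames differ by $J(T_j)$, where $T_j=h_je^{\tau_j/2}$ and $h_j$ is the product of the two functions $\eta$. Since $J(t)^{-1}=-J(t)$, the same matrix serves, up to sign, for both directions of crossing.

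We work on a small open subset of $\T$ on which the frames are finite and branches of the $\eta$ have been chosen. There the functions $L_j,T_j$ have independent differentials, so they are algebraically independent. Set $\theta_j=T_j\,\partial/\partial T_j$. After the bracket is rescaled by a constant, Wolpert's formula gives, on the field $\K(T)=\K(T_1,\dots,T_d)$,
\begin{equation}\label{eq:bracket}
\{u,w\}=\sum_j(\theta_ju\,\partial_jw-\partial_ju\,\theta_jw)+\sum_{i,j}\omega_{ij}\,\theta_iu\,\theta_jw ,
\end{equation}
where $\omega_{ij}=\partial_i\log h_j-\partial_j\log h_i$. Because $h_j^4\in\OO^\times$, we have $\omega_{ij}\in\OO$.

\subsection{Traces as Laurent polynomials}

A curve disjoint from $\PP$ has trace in $\OO$. Otherwise, $\PP$ cuts its geodesic $\beta$ into arcs. After a homotopy that moves the crossings to base points, each arc is represented by some $g\in\pi_1(Y)$, and we associate to it the matrix $M=F^{-1}\rho_Y(g)F'\in SL_2(\OO)$. Here $F,F'$ are the frames at its two endpoints. Multiplying holonomies along $\beta$ gives
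\begin{equation}\label{eq:trace}
f_\beta=\pm\tr\big(J(T_{j_1})M_1\cdots J(T_{j_N})M_N\big).
\end{equation}

\begin{lemma}\label{lem:laurent}
Let $a_j=i(\beta,\gamma_j)$. Then $f_\beta=\sum f_kT^k$, where $f_k\in\OO$ and the sum is over $k\in\Z^d$ with $|k_j|\le a_j$ for all $j$. If $\beta$ crosses $\PP$, the following hold.
\begin{enumerate}
\item $f_k\ne0$ for every $k=(\pm a_1,\dots,\pm a_d)$.
\item $f_a=\pm\prod\det(e,\rho_Y(g)e')$. The product is over the arcs, and $e,e'$ are the first columns of $F,F'$.
\item If the test arc of $(Y,i,j)$ occurs in $\beta$, then $\Phi^+\Phi^-$ divides, in $\OO$, every $f_k$ with $k_i=a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expansion follows from \eqref{eq:trace}. To obtain an extreme power of $T_j$, we must choose the same summand of $J(T_j)$ at every crossing with $\gamma_j$. So each coefficient in (1) is, up to sign, a product of one entry from each $M_r$. An entry vanishes only if the two lifts of curves of $\PP$ joined by a lift of the arc have a common endpoint. This cannot happen for distinct axes in a discrete group, which proves (1).

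For (2), use $E_{12}ME_{12}=M_{21}E_{12}$ and $M_{21}=\det(e,\rho_Y(g)e')$.

For (3), both endpoints of the test arc lie on $\gamma_i$, so its entry $M_{21}$ is a factor of every term with $k_i=a_i$. Up to a sign and a power of $L_i$, this entry is $\det(e,\rho_Y(h^{\pm3})e)$. The Cayley--Hamilton theorem gives $h^3=((\tr h)^2-1)h-(\tr h)I$, and likewise for $h^{-1}$. Now apply \eqref{eq:Phi}.
\end{proof}

\section{Leading terms of first integrals and proof of the Non-integrability Theorem}\label{sec:nonint}

Let $\alpha$ be rich with respect to $\PP$. Write $f=f_\alpha$ and $a_j=i(\alpha,\gamma_j)$, and let $A=f_a$ be the top coefficient. Since $\Sigma$ is connected and $d\ge2$, the graph on $\{1,\dots,d\}$ that joins $i$ to $j$ whenever there is a triple $(Y,i,j)$ is connected and has no isolated vertex. In particular all $a_j$ are positive. We study the field
$$K=\{u\in\K(T):\{f,u\}=0\}.$$

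\subsection{Leading exponents}

\begin{lemma}\label{lem:parallel}
If $B\in\K^\times$, $b\in\Z^d$ and $\{AT^a,BT^b\}=0$, then $b\in\Q a$.
\end{lemma}

\begin{proof}
By \eqref{eq:bracket}, $\partial_aB/B-\partial_bA/A\in\OO$. Let $Z$ be a test divisor of a triple $(Y,i,j)$, with equation $\Phi=0$. Set $p=\ord_ZA$ and $p'=\ord_ZB$. By Lemma~\ref{lem:laurent}, $p\ge1$. The function $\partial_aB/B-\partial_bA/A$ differs from $\partial_{p'a-pb}\Phi/\Phi$ by a function regular along $Z$. So $\partial_{p'a-pb}\Phi$ vanishes on $Z$, and Lemma~\ref{lem:nontoric} gives $b_i/a_i=p'/p=b_j/a_j$. The result follows by connectedness.
\end{proof}

Choose $s\in\R_{>0}^d$ with rationally independent coordinates, and call $s\cdot c$ the \emph{weight} of $c\in\Z^d$. The series $\sum B_cT^c$, $B_c\in\K$, that have finitely many terms above any given weight form a field containing $\K(T)$. The bracket extends to it term by term. The term of greatest weight defines the \emph{leading exponent} and the \emph{leading coefficient} of a non-zero series. We write $c\le b$ if $c_j\le b_j$ for all $j$.

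\begin{lemma}\label{lem:series}
Let $u\in K^\times$ have leading exponent $b$. Then $b\in\Q a$, and every exponent $c$ occurring in $u$ satisfies $c\le b$.
\end{lemma}

\begin{proof}
The coefficient of $T^{a+b}$ in $\{f,u\}$ comes from $\{AT^a,B_bT^b\}$ alone, so $b\in\Q a$ by Lemma~\ref{lem:parallel}.

Suppose that some exponent $c\not\le b$ occurs, and take one of greatest weight. The coefficient of $T^{a+c}$ in $\{f,u\}$ comes from the brackets $\{f_kT^k,B_{c'}T^{c'}\}$ with $k\le a$ and $c'=c+a-k$. If $k\ne a$, then $c'\not\le b$ and $c'$ has greater weight than $c$, so $B_{c'}=0$. Hence $\{AT^a,B_cT^c\}=0$, and $c\in\Q a$. But $a$ has positive entries and $c$ has smaller weight than $b$. Thus $c\le b$, a contradiction.
\end{proof}

\subsection{From twist $+\infty$ to twist $-\infty$}

Fix an index $j$ and write $\partial'=\sum_{l\ne j}a_l\partial_l$.

\begin{lemma}\label{lem:crossing}
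Let $u\in K^\times$ have leading exponent $0$ and leading coefficient $B$. There is $B^-\in\K^\times$ such that
$$(\partial'+a_j\partial_j)B=0,\qquad(\partial'-a_j\partial_j)B^-=0 ,$$
and such that $B$ and $B^-$ are regular and equal along every test divisor of every triple $(Y,i,j)$.
\end{lemma}

\begin{proof}
Write $S=T_j$ and $\theta=\theta_j$. By Lemma~\ref{lem:series}, $u$ is a power series in the $T_l^{-1}$. Setting $T_l^{-1}=0$ for all $l\ne j$ gives a series $U=B+O(S^{-1})$. This series lies in $\K(S)$. To see this, write $uq=p$ with $p,q$ Laurent polynomials, and compare the coefficients of a monomial in the $T_l$, $l\neq j$, that occurs in $q$ and has the greatest possible total degree.

Let $G=\sum_rG_rS^r$ be the coefficient of $\prod_{l\ne j}T_l^{a_l}$ in $f$. By Lemma~\ref{lem:laurent}, its extreme degrees are $\pm a_j$. Taking the coefficient of the same monomial in $\{f,u\}=0$, we get from \eqref{eq:bracket}
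\begin{equation}\label{eq:pde}
\partial'U+\frac{\theta G}{G}\,\partial_jU-\frac{\partial_jG}{G}\,\theta U+\omega\,\theta U=0,\qquad \omega=\sum_{l\ne j}a_l\omega_{lj}\in\OO .
\end{equation}

Let $Z$ be a test divisor of a triple $(Y,i,j)$, with equation $\Phi=0$. By Lemma~\ref{lem:laurent}(3), $\ord_ZG_r\ge1$ for all $r$. By Lemma~\ref{lem:nontoric}, the function
$$\kappa=(\partial'\Phi/\partial_j\Phi)|_Z\in\C(Z)$$
is well defined and \emph{not constant}. Indeed, a constant value would give a vector $v$ with $v_i=a_i\ne0$ and $\partial_v\Phi|_Z=0$.

For $t\in\R$ and a non-zero $p=\sum p_rS^r\in\K[S^{\pm1}]$, define
$$\nu_t(p)=\min_r(\ord_Zp_r+tr),\qquad \bar p=\sum\big(p_r\Phi^{-\ord_Zp_r}\big)\big|_Z\,S^r,$$
where the sum is over the $r$ attaining the minimum. Then $\nu_t$ is a valuation and $p\mapsto\bar p$ is multiplicative, so both extend to $\K(S)$. On the valuation ring there is a ring homomorphism $\res$ to $\C(Z)(S)$, with $\res w=\bar w$ if $\nu_t(w)=0$ and $\res w=0$ if $\nu_t(w)>0$. For $w\ne0$ we have
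\begin{equation}\label{eq:res}
\res\frac{\theta w}{w}=\frac{\theta\bar w}{\bar w},\qquad
\res\frac{\Phi\,\partial_lw}{w}=(\partial_l\Phi)|_Z\Big(\nu_t(w)-t\,\frac{\theta\bar w}{\bar w}\Big).
\end{equation}
For Laurent polynomials this holds because $\Phi\,\partial_lp_r/p_r$ restricts to $(\ord_Zp_r)\,\partial_l\Phi$ on $Z$, and $\ord_Zp_r=\nu_t(p)-tr$ for the terms of $\bar p$. It extends to quotients because both sides turn products into sums.

Multiply \eqref{eq:pde} by $\Phi/(U\partial_j\Phi)$ and apply $\res$. The term with $\omega$ disappears, and \eqref{eq:res} gives
\begin{equation}\label{eq:reduced}
\nu_t(U)\Big(\kappa+\frac{\theta\bar G}{\bar G}\Big)=\big(\nu_t(G)+t\kappa\big)\frac{\theta\bar U}{\bar U}.
\end{equation}
Let $r_0$ and $r_1$ be the degrees of $\bar G$ and $\bar U$ at $S=\infty$, and let $o=\ord_ZG_{r_0}\ge1$. Then $\nu_t(G)=o+tr_0$, and \eqref{eq:reduced} at $S=\infty$ becomes
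$$(\nu_t(U)-tr_1)(\kappa+r_0)=o\,r_1 .$$
Since $\kappa$ is not constant, $r_1=0$ and $\nu_t(U)=0$. Also $\nu_t(G)+t\kappa=o+t(r_0+\kappa)\ne0$, so \eqref{eq:reduced} gives $\theta\bar U=0$. Thus, for every $t$, we have $\nu_t(U)=0$ and $\bar U\in\C(Z)^\times$.

The element $\bar U$ does not depend on $t$. Indeed, if $w\in\K$ restricts to $\bar U$ for one value of $t$, then the condition $\nu_t(U-w)>0$ persists for nearby $t$.

For $t\ll0$, the numerator and denominator of $U$ contribute only their terms of highest degree, so $B$ is regular along $Z$ and $\bar U=B|_Z$. For $t\gg0$ they contribute only their terms of lowest degree. Hence $U$ has a finite non-zero value $B^-$ at $S=0$, which is regular along $Z$ with $\bar U=B^-|_Z$. The value $B^-$ does not depend on $Z$. Evaluating \eqref{eq:pde} at $S=\infty$ and at $S=0$ gives the two differential equations.
\end{proof}

\subsection{Leading coefficients}

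The next lemma plays the two hypersurfaces $\Phi^\pm=0$ against each other.

\begin{lemma}\label{lem:two}
Let $y_1\not\equiv y_2$ be holomorphic at $z=\infty$, with $y_1(\infty)=y_2(\infty)\ne0$, and let $N\ge1$ be an integer. If rational functions $P,Q$ satisfy
$$P\big(y_r(z)z^{-N}\big)=Q\big(y_r(z)z^{N}\big),\qquad r=1,2,$$
then $P$ is constant.
\end{lemma}

\begin{proof}
The maps $z\mapsto z\,(y_r(z)/y_r(\infty))^{1/N}$ are invertible near $\infty$ and asymptotic to $z$. So for large $z$ there is $z'$ with $z'/z\to1$ and
$$y_2(z')z'^N=y_1(z)z^N.$$
Set $w=y_1(z)z^{-N}$ and $w'=y_2(z')z'^{-N}$. Then $w\to0$, $w'/w\to1$ and $P(w)=P(w')$.

If $P$ is not constant, then $P-P(0)$, or $1/P$ in the case of a pole, is a power of a local coordinate $\xi$ at $0$. Thus $\xi(w')/\xi(w)$ is a root of unity of bounded order that tends to $1$, and $w'=w$ for large $z$. Together with the displayed equation, this gives $z'^{2N}=z^{2N}$. Hence $z'=z$ and $y_1(z)=y_2(z)$ for large $z$, a contradiction.
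\end{proof}

\begin{proposition}\label{prop:constant}
If $u\in K^\times$ has leading exponent $0$, then its leading coefficient $B$ lies in $\C$.
\end{proposition}

\begin{proof}
We fix $j$ and show that $\partial_jB=0$. Choose a triple $(Y,i,j)$. If the third boundary component of $Y$ is a curve $\gamma_m$ of $\PP$, exchange $i$ and $m$ if necessary so that $a_i\ge a_m$. Let $B^-$ be given by Lemma~\ref{lem:crossing}.

Substitute $L_j=y$ and $L_l=C_lz^{a_l}$ for $l\ne j$, where the $C_l\in\C^*$ are generic constants. Then $B$ and $B^-$ become rational functions of $(y,z)$, and $\partial'$ becomes $z\,\partial/\partial z$. The two differential equations say that
$$B=P(yz^{-a_j}),\qquad B^-=Q(yz^{a_j})$$
for rational functions $P,Q$. The set of points of $\{\Phi^+\Phi^-=0\}$ at which $B$ or $B^-$ is not regular has codimension at least two in $(\C^*)^d$. For generic $C_l$, it therefore corresponds to finitely many points $(y,z)$. So $B=B^-$ at all but finitely many points of the two curves
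$$y+y^{-1}=-\frac{c_m\pm1}{c_i}.$$

The right-hand sides are distinct functions of $z$, holomorphic at $\infty$. They have the same value there, namely $-C_m/C_i$ if $\gamma_m\in\PP$ and $a_m=a_i$, and $0$ otherwise. This value is not $\pm2$. Hence the two curves contain graphs $y_1(z)$ and $y_2(z)$ as in Lemma~\ref{lem:two}, and $P$ is constant. As the $C_l$ were generic, $\partial_jB=0$.
\end{proof}

\subsection{Proof of the Non-integrability Theorem}

Suppose that some $u\in K$ is algebraically independent of $f$. The complex span $V_N$ of the products $f^ru^{r'}$, $0\le r,r'\le N$, has dimension $(N+1)^2$. If two elements of $V_N$ have the same leading exponent, then Proposition~\ref{prop:constant}, applied to their quotient, shows that their leading terms are proportional over $\C$. By Gaussian elimination, $(N+1)^2$ distinct leading exponents occur in $V_N$.

On the other hand, write $u=p/q$ with $p,q\in\K[T^{\pm1}]$. The elements of $q^NV_N$ are Laurent polynomials whose exponents have norm $O(N)$, so the leading exponents in $V_N$ also have norm $O(N)$. By Lemma~\ref{lem:series} they lie on a line, so there are only $O(N)$ of them. This is a contradiction for large $N$. Hence $K$ is algebraic over $\C(f)$.

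Now let $u$ be any algebraic first integral. The field $\mathcal F$ generated by the trace functions embeds in $\K(T)$ by Lemma~\ref{lem:laurent}. By \eqref{eq:goldman}, it is stable under the derivation $\delta=\{f,\cdot\}$. Applying $\delta$ to the monic minimal equation of $u$ over $\mathcal F$ gives an equation of smaller degree, so $\delta$ kills all the coefficients. Thus $u$ is algebraic over $K\cap\mathcal F$, and hence over $\C(f)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:orbits}]
The $f_{\beta_i}$ are algebraically independent over $\C(f)$, and hence over $K$. So any distinct monomials $w_1,\dots,w_N$ in them are linearly independent over the field of constants of $\delta$. By the Wronskian criterion, the analytic function $\det(\delta^{r-1}w_{r'})$ is not identically zero on $\T$. At a point where it does not vanish, the restrictions of $w_1,\dots,w_N$ to the orbit are linearly independent over $\C$. It remains to discard the zero sets of these countably many Wronskians.
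\end{proof}

\begin{remark}
Rich curves fill. If a curve $\gamma$ of some pants decomposition were disjoint from $\alpha$, then $\ell_\gamma$ would be a first integral, and hence functionally dependent on $\ell_\alpha$. All $d$ lengths of that decomposition would then be first integrals, contrary to the theorem.
\end{remark}

\section{Powers of peripheral loops and proof of the Integrability Theorem}\label{sec:int}

In this section $\Sigma$ is a sphere with $n\geq5$ ends of equal length. We also denote by $x_i$ the lift of its holonomy to $SL_2(\R)$ with trace $c\ge2$; the number $c$ does not depend on $i$. Define $u_k$ for $k\in\Z$ by $u_0=0$, $u_1=1$ and $u_{k+1}=cu_k-u_{k-1}$. Then $u_k\ne0$ for $k\ne0$, and every $x\in SL_2$ of trace $c$ satisfies
\begin{equation}\label{eq:CH}
x^k=u_kx-u_{k-1}I .
\end{equation}

\subsection{The lengths commute}

\begin{lemma}\label{lem:identity}
If $x\in SL_2$ has trace $c$ and $B$ is any $2\times2$ matrix, then
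$$x^pBx^q-x^qBx^p=u_{p-q}(xB-Bx)\qquad\text{for all }p,q\in\Z .$$
\end{lemma}

\begin{proof}
By \eqref{eq:CH}, the left-hand side is $u_{p-q}\,x^q(xB-Bx)x^q$. From $x^2=cx-I$ we get $x(xB-Bx)x=xB-Bx$.
\end{proof}

\begin{proposition}\label{prop:commute}
$\{\ell_{\alpha_k},\ell_{\alpha_l}\}=0$ for all $k,l\ge2$.
\end{proposition}

\begin{proof}
Assume $k\ne l$. Place the ends on the equator from west to east, and the base point in the northern hemisphere. Then $x_i$ is the loop that passes south of the $i$-th end, going east. Around each end take a unit disc whose horizontal diameter lies on the equator.

Represent $\alpha_l$ by a curve that follows the equator, except that in each disc it goes from the west point to the east point of the circle of radius $1/2$ by turning counterclockwise through the angle $(2l-1)\pi$. Represent $\alpha_k$ in the same way with radius $1/4$, and push its equatorial parts slightly north. Perturb the repeated circles into spirals.

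The two curves meet only inside the discs. In each disc, $\alpha_l$ runs along the northern half circle $l-1$ times. On the $m$-th such run it has passed south of the end $m$ times. During this run it crosses the incoming strand of $\alpha_k$ once and the outgoing strand once. These two crossings have opposite signs, which do not depend on $m$ or on the disc.

Let $A_i=x_{i+1}^k\cdots x_n^kx_1^k\cdots x_{i-1}^k$, and define $B_i$ likewise with $l$ in place of $k$. At both crossings, the based loop of $\alpha_l$ is $x_i^{l-m}B_ix_i^m$. The based loop of $\alpha_k$ is $x_i^kA_i$ at the incoming crossing and $A_ix_i^k$ at the outgoing one. The terms $\frac12\tr\alpha_k\tr\alpha_l$ in \eqref{eq:goldman} cancel in pairs. Thus, up to a common constant, the $i$-th disc contributes
$$\sum_{m=1}^{l-1}\Big(\tr\big(A_ix_i^{k+l-m}B_ix_i^{m}\big)-\tr\big(A_ix_i^{l-m}B_ix_i^{k+m}\big)\Big).$$
(The product of our matrices $x_1\cdots x_n$ may be $-I$. Changing the sign of $x_n$ corrects this and multiplies all terms by the same sign.) Replace $m$ by $l-m$ in the second term. By Lemma~\ref{lem:identity}, the contribution is
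$$\Big(\sum_{m=1}^{l-1}u_{k+l-2m}\Big)D_i,\qquad D_i=\tr\big(A_i(x_iB_i-B_ix_i)\big).$$

Set $\Theta_i=\tr(A_ix_i^kB_ix_i^l)$, with indices modulo $n$. Since $A_{i-1}x_{i-1}^k=x_i^kA_i$ and $B_{i-1}x_{i-1}^l=x_i^lB_i$, we have $\Theta_{i-1}=\tr(A_ix_i^lB_ix_i^k)$. Lemma~\ref{lem:identity} gives $\Theta_i-\Theta_{i-1}=u_{k-l}D_i$. Summing over $i$, we get $\sum D_i=0$. So the traces commute, and so do the lengths.
\end{proof}

\subsection{The lengths are proper}

For a non-empty proper subset $I$ of $\{1,\dots,n\}$, let $x_I$ be the product of the $x_i$, $i\in I$, in increasing order. It is a simple closed curve, possibly peripheral. Set
$$H_m=\sum_{|I|=m}f_{x_I},\qquad 1\le m\le n-1 .$$

\begin{proposition}\label{prop:proper}
With $u=u_k$ and $v=u_{k-1}$, we have
\begin{equation}\label{eq:H}
f_{\alpha_k}=\sum_{m=1}^{n-1}u^mv^{n-m}H_m-2u^n-2v^n .
\end{equation}
In particular $\ell_{\alpha_k}$ is proper and $\alpha_k$ fills.
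\end{proposition}

\begin{proof}
If $2\le|I|\le n-1$ and $i=\max I$, then $x_{I\setminus\{i\}}$, $x_i$ and $x_I$ bound a pair of pants, so their traces have negative product. By induction, $\tr x_I$ has sign $(-1)^{|I|-1}$. It follows that the matrix $x_1\cdots x_n$ is $(-1)^n$ times the identity. Expanding $\tr\prod(ux_i-v)$, we find that $(-1)^{n-1}\tr\alpha_k$ is the right-hand side of \eqref{eq:H}. This side is positive, because $H_{n-1}=nc$ and $v\le u\le cv$. This proves \eqref{eq:H}.

The curves $x_ix_{i+1}$, $1\le i<n$, surround the edges of a chain of equatorial arcs whose complement is a disc. So they fill $\Sigma$, and the sum of their lengths is proper \cite[Lemma 3.1]{Ker}. They all occur in $H_2$, so $f_{\alpha_k}$ is proper. Finally, if an essential non-peripheral simple curve were disjoint from $\alpha_k$, twisting along it would leave every compact set while keeping $\ell_{\alpha_k}$ constant.
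\end{proof}

\subsection{The lengths are independent}

\begin{proposition}\label{prop:indep}
Any $n-3$ of the functions $f_{\alpha_k}$, $k\ge2$, are algebraically independent.
\end{proposition}

\begin{proof}
Apply Section~\ref{sec:prelim} to the pants decomposition $\gamma_j=x_1\cdots x_j$, now indexed by $2\le j\le n-2$. The pants have fundamental groups
$$\langle x_1,x_2\rangle,\qquad \langle\gamma_{j-1},x_j\rangle\quad(3\le j\le n-2),\qquad \langle x_{n-1},x_n\rangle.$$
The curve $\alpha_k$ crosses each $\gamma_j$ twice. Its arcs are $x_1^kx_2^k$ and $x_{n-1}^kx_n^k$ in the two outer pants, and, in each middle pair of pants, the arc $x_j^k$ and a returning arc that does not depend on $k$. We compute the top coefficient by Lemma~\ref{lem:laurent}(2), with $u=u_k$ and $v=u_{k-1}$.

In the first pair of pants, $e$ is an eigenvector of $x_1x_2$, so \eqref{eq:CH} gives
$$\det(e,x_1^kx_2^ke)=-uv\det(e,(x_1+x_2)e).$$
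The last pair of pants is similar. In a middle pair of pants, $e$ and $e'$ are eigenvectors of $\gamma_{j-1}$ and $\gamma_j$, and $x_j=\gamma_{j-1}^{-1}\gamma_j$. Thus
$$\det(e,x_je')=\det(\gamma_{j-1}e,\gamma_je')=r_j\det(e,e'),$$
where $r_j$ is a monomial $\pm L_{j-1}^{\pm1}L_j^{\pm1}$. Therefore the top term of $f_{\alpha_k}$ is a non-zero constant times $Q(u_{k-1}/u_k)$, where
$$Q(t)=C\,T^a\prod_{j=3}^{n-2}(r_j-t),\qquad a=(2,\dots,2),$$
and $C\in\K^\times$ does not depend on $k$.

The $n-3$ functions $CT^a,r_3,\dots,r_{n-2}$ are algebraically independent, and hence so are the $n-3$ coefficients of $Q$. The numbers $u_{k-1}/u_k$ are distinct, because $u_k^2-u_{k-1}u_{k+1}=1$. By interpolation, any $n-3$ of the top terms are algebraically independent. A polynomial relation of degree $D$ among the corresponding $f_{\alpha_k}$ would give a non-trivial relation among their top terms, on taking the coefficient of $T^{Da}$.
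\end{proof}

\subsection{Proof of the Integrability Theorem}

Parts (1) and (2) are Propositions~\ref{prop:commute} and~\ref{prop:proper}. Algebraically independent elements of $\K(T)$ have generically independent differentials, so Proposition~\ref{prop:indep} and analyticity give (3).

The map $(\ell_{\alpha_2},\dots,\ell_{\alpha_{n-2}})\colon\T\to\R^d$ is proper, and is a submersion outside a null set. By Sard's theorem, the preimage of its regular values is open and has full measure. By the Liouville--Arnold theorem \cite[\S49]{Arn}, the components of the regular fibres are Lagrangian tori. Every $\ell_{\alpha_k}$ commutes with the components of this map, so it is locally a function of the action variables, and its flow is linear on the tori. \qed

\section{Examples on the five-punctured sphere}\label{sec:ex}

Both behaviours occur on the sphere with five cusps, where $\dim\T=4$.

\begin{ex}
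Here $u_k=k$ and $H_1=H_4=10$, so \eqref{eq:H} gives
$$f_{\alpha_2}=114+4H_2+8H_3,\qquad f_{\alpha_3}=1550+72H_2+108H_3 .$$
The flow of the filling curve $x_1^2x_2^2x_3^2x_4^2x_5^2$ preserves the length of $x_1^3x_2^3x_3^3x_4^3x_5^3$, and almost every orbit lies on a two-dimensional torus.
\end{ex}

\begin{ex}
Take $\PP=\{x_1x_2,\,x_4x_5\}$. Only the middle pair of pants gives triples, and its figure eight is $h=(x_1x_2)(x_4x_5)^{-1}$. The curve
$$x_1\,h^3\,x_1\,x_5\,h^3\,x_5$$
contains the arc $h^3$ once with both endpoints on $x_1x_2$, and once with both endpoints on $x_4x_5$. So it is rich, and its flow has no algebraic first integral independent of its length.
\end{ex}

\section{Proof of the Genericity Theorem}\label{sec:generic}

Complete $X$ by funnels if it has boundary. Let $\mu_R$ be the average, over the primitive closed geodesics of length at most $R$, of the invariant probability measures they support on the unit tangent bundle. As $R\to\infty$, $\mu_R$ converges against bounded continuous functions to the Bowen--Margulis probability measure $\mu$ (\cite{Bow} for closed surfaces, \cite[Chapter 5]{Rob} for geometrically finite ones). This measure is ergodic, and its support consists of the vectors whose geodesic has both endpoints in the limit set.

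Fix $\PP$ and a test arc. A lift of the arc joins two lifts of a curve of $\PP$. Let $W$ be the open set of vectors whose geodesic has a lift crossing both of these lines. A closed geodesic meeting $W$ contains the test arc. There are limit points beyond each of the two lines, so $\mu(W)>0$.

Let $\mu_R'\le\mu_R$ be the part of the average contributed by the geodesics that miss $W$. The measures $\mu'_R$ form a tight family as $R\to\infty$. Any limit $\mu'$ is invariant and satisfies $\mu'\le\mu$, so it is a multiple of $\mu$ by ergodicity. Since $W$ is open, $\mu'(W)=0$, and hence $\mu'=0$. Thus the proportion of geodesics that miss $W$ tends to zero. There are finitely many test arcs, so the theorem follows. \qed

\end{document}
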